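\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\CP{\mathbb{CP}}
\def\SU{\mathrm{SU}_3}
\def\Pb{\mathcal{P}}
\def\Sys{\mathrm{System}}
\def\Fl{\mathrm{Flex}}
\def\Bit{\mathrm{Bitangent}}
\def\Li{\mathrm{Line}}

\title[Topological complexity in every degree]{Topological complexity of polynomial systems and enumerative problems in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Smale's topological complexity of solving $n$ polynomial equations of degree $d$ in $n$ unknowns is asymptotic to the number of coefficients, uniformly in $n$ and $d$. The same asymptotic holds for finding the flexes or the bitangents of a plane curve, and the lines on a hypersurface. For the bitangents of a curve of degree $d$ divisible by $4$, the complexity is exactly $d(d+3)/2$. All upper bounds come from one theorem, an Andreotti--Frankel bound for Schwarz genus which remains valid when solutions collide.
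\end{abstract}

\maketitle

\section{Introduction}

Smale \cite{Smale} asked how often an algorithm must branch in order to approximate the roots of a polynomial in one variable. This question was pursued by Vassiliev \cite{Vassiliev}, De Concini--Procesi--Salvetti \cite{DPS} and Arone \cite{Arone}. Chen and Wan \cite{CW} proposed asking it for enumerative problems in general, and gave the lower bound $7$ for finding a flex of a plane cubic. Chen and Gu \cite{CG} gave the lower bound $15$ for the lines on a cubic surface, and $8$ for the bitangents and for the flexes of a plane quartic. In this paper we find the leading term of the answer for four infinite families of problems. In each of them $N$ is the number of complex parameters.
\begin{quote}
$\Sys(n,d)$: given $f_i=x_i^d+(\text{terms of degree}<d)$ in $\C[x_1,\dots,x_n]$ for $1\le i\le n$, find the $d^n$ common zeros. Here $N=n\binom{n+d-1}{n}$.

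\smallskip\noindent
$\Fl(d)$: given a smooth plane curve of degree $d$, find its flex points. Here $N=d(d+3)/2$.

\smallskip\noindent
$\Bit(d)$: given a smooth plane curve of degree $d$, find its bitangents, each with its unordered pair of points of contact. Here $N=d(d+3)/2$.

\smallskip\noindent
$\Li(n)$: given a smooth hypersurface of degree $2n-3$ in $\CP^n$ containing finitely many lines, find these lines. Here $N=\binom{3n-3}{n}-1$.
\end{quote}
Multiple solutions are allowed and are repeated according to multiplicity. An \emph{$\epsilon$-solution} is a list of points, given by affine or homogeneous coordinates, which can be matched bijectively with the solutions so that matched points are at distance less than $\epsilon$.

An \emph{algorithm} is a finite rooted tree whose input consists of the real and imaginary parts of the coefficients. Its computation nodes perform $+,-,\times,\div$, with real constants allowed, and its branching nodes test an inequality. The \emph{topological complexity} $\tau(\Pb)$ of a problem $\Pb$ is the least $k$ such that, for every compact set $K$ of inputs and every $\epsilon>0$, some algorithm with at most $k$ branching nodes returns an $\epsilon$-solution on $K$. Each of our lower bounds holds for one $K$ and all small $\epsilon$, so it also applies to algorithms that accept every input. For $\Sys(n,d)$, rescaling the unknowns shows that one may take $K$ to be the unit polydisc.

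\begin{thm}\label{systems}
For all $n,d\ge2$ we have $\tau(\Sys(n,d))\le N-n$. Moreover,
$$\tau(\Sys(n,d))=(1-o(1))\,N\qquad\text{as } n+d\to\infty .$$
\end{thm}

For example, solving $n$ quadratic equations takes $(1-o(1))n^2$ branchings. The topological complexity of systems was first studied by Levine \cite{Levine} and Vassiliev \cite{VassSys}. Vassiliev's estimates give the order of magnitude when $n$ is fixed and $d\to\infty$. We have not had access to the text of \cite{VassSys}, and our lower bound in that range, Proposition \ref{large d}, may overlap with it. To our knowledge the upper bound $N-n$, and the asymptotic formula with the number of unknowns allowed to grow, are new.

\begin{thm}\label{enumerative}
Let $d\ge4$ and $n\ge3$.
\begin{enumerate}
\item $N-2d-1\le\tau(\Fl(d))\le N$.
\item $N-8\le\tau(\Bit(d))\le N$. If $4$ divides $d$, then $\tau(\Bit(d))=N=d(d+3)/2$.
\item $\tau(\Li(n))\le N$, and $\tau(\Li(n))=(1-o(1))N$ as $n\to\infty$.
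\end{enumerate}
\end{thm}

We deduce both theorems from bounds on the Schwarz genus \cite{Schwarz} and on its approximate version, which follows Vassiliev's $\epsilon$-genus \cite{VassReal}.

\begin{defn}
The \emph{Schwarz genus} $g(E/A)$ of a continuous surjection $E\to A$ is the least size of an open cover of $A$ by sets admitting continuous sections. The \emph{genus} $g(\Pb)$ of a problem is the least $k$ such that, for every $\epsilon>0$, every compact set of inputs is covered by $k$ relatively open sets carrying continuous $\epsilon$-solutions.
\end{defn}

We check in Section \ref{tree} that $\tau(\Pb)=g(\Pb)-1$. If the inputs form an affine variety of dimension $N$ and the solutions are always distinct, then $g(\Pb)\le N+1$ by the Andreotti--Frankel theorem, as observed in \cite{CG}. That argument fails when solutions collide, because the genus of a branched cover is not a homotopy invariant. Our replacement is the following.

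\begin{thm}\label{main}
Let $A$ be a complex affine variety of dimension $N\ge2$. Let $U_1,\dots,U_s$ be Zariski open sets covering $A$, and let $E_i\to U_i$ be surjective finite coverings. Then $g\big(\coprod_i E_i\,/A\big)\le N+1$.
\end{thm}

For the lower bounds we construct explicit compact families of inputs near very degenerate ones. Their dimension is close or equal to $N$, and their top cohomology is detected by the monodromy of the solutions.

\begin{remark}[\textbf{Broader context}]
Flexes, bitangents and lines on hypersurfaces are the infinite families whose Galois groups were computed by Harris \cite{Harris}. Farb and Wolfson \cite{FW} began the study of the resolvent degree of such problems, and the program of \cite{CW} is to do the same for topological complexity. Our results say that in these families the topological complexity is governed by the number of parameters, and not by the number of solutions, which can be far larger.
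\end{remark}

\section{Previous results}
This section collects the known results on which the proofs rely.

\subsection{General results about Schwarz genus}
We say that a Galois $G$-cover of a space $M$ is \emph{essential in degree $r$} if its classifying map induces a nonzero map $H^r(BG;\F_p)\to H^r(M;\F_p)$ for some prime $p$.

\begin{thm}[\cite{Schwarz}, page 98]\label{homo genus}
A Galois cover of a polyhedron which is essential in degree $r$ has Schwarz genus at least $r+1$.
\end{thm}

We use three examples. First, the cover of a torus obtained by extracting $p$-th roots of $r$ of its coordinates is essential in degree $r$, by the K\"unneth formula. Burda \cite{Burda} used such covers to study Klein's resolvent problem. The second example is due to Fuks.

\begin{thm}[\cite{Fuks}]\label{fuks}
Let $s(k)$ be the number of ones in the binary expansion of $k$. Over the space of monic polynomials of degree $k$ with distinct roots in an open disc, the $S_k$-cover given by ordering the roots is essential in degree $k-s(k)$, with $p=2$.
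\end{thm}

For the third, let $\Gamma=\{1,\sigma,\sigma',\sigma\sigma'\}$ be the Klein four-group. It permutes the coordinates of $\{x\in\C^\Gamma:\sum x_\gamma=0\}\cong\C^3$, and this embeds $\Gamma$ in $\SU$. The following computation is of the kind used in \cite{CW,CG}.

\begin{prop}\label{orbit}
The cover $\SU\to\SU/\Gamma$ is essential in degree $8$, with $p=2$.
\end{prop}
\begin{proof}
In the Serre spectral sequence of $\SU\to\SU/\Gamma\to B\Gamma$, the two generators of $H^*(\SU;\F_2)$ transgress to the Chern classes $c_2=(a^2+ab+b^2)^2$ and $c_3=a^2b^2(a+b)^2$ in $H^*(B\Gamma;\F_2)=\F_2[a,b]$. These are coprime, so they form a regular sequence. Hence $H^*(\SU/\Gamma;\F_2)=\F_2[a,b]/(c_2,c_3)$, which is nonzero in degree $8$.
\end{proof}

\subsection{Constructible sheaves}
A sheaf of abelian groups on a complex variety, in the classical topology, is \emph{constructible} if its stalks are finitely generated and it is locally constant on each piece of a finite partition into locally closed subvarieties.

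\begin{thm}[Artin--Grothendieck; \cite{Lazarsfeld}, Theorem 3.1.13]\label{artin}
If $\mathcal F$ is a constructible sheaf on an affine variety $A$ of dimension $N$, then $H^j(A;\mathcal F)=0$ for $j>N$.
\end{thm}

\section{Upper bound for Schwarz genus}

By an \emph{enumerative problem} we mean the following data. The inputs are the coordinate vectors of the points of a nonempty Zariski open set $B$ in $\C^N$ or in $\CP^N$. The solutions for an input $b$ are the zeros of a section $s_b$, depending polynomially on $b$, of a vector bundle of rank $\dim Y$ on a smooth variety $Y$. Here $Y$ is projective or is $\C^n$. We require the variety of pairs (point of $B$, solution) to be finite over $B$, and the solutions for a general input to be simple. The multiset of solutions then depends continuously on the input. Approximate solutions are taken in an ambient affine or projective space of $Y$.

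Our four problems have this form. For $\Fl(d)$ the section is the pair consisting of the equation and its Hessian. For $\Li(n)$ it is the restriction of the equation to a variable line. For $\Bit(d)$, the variety $Y$ consists of pairs of a line $\Lambda$ and an effective divisor $D$ of degree $2$ on $\Lambda$, and the section is the restriction of the equation to $2D\subset\Lambda$.

\begin{thm}\label{upper bound}
Let $\Pb$ be an enumerative problem with $N\ge2$. If $B$ is contained in an affine Zariski open subset $A$ of $\CP^N$, then $g(\Pb)\le N+1$.
\end{thm}

\begin{proof}[Proof that Theorem \ref{main} $\Rightarrow$ Theorem \ref{upper bound}]
Choose a nonempty Zariski open set $U\subset B$ over which the solutions are distinct and lie in a fixed affine chart. Let $E\to U$ be the finite covering formed by the orderings of the solutions.

Fix a compact set $K\subset B$ and $\epsilon>0$. There is a neighborhood $\mathcal N$ of the identity in $\mathrm{PGL}_{N+1}(\C)$ such that, for $h\in\mathcal N$ and $b\in K$, the point $hb$ lies in $B$ and any ordering of its solutions is an $\epsilon$-solution for $b$. For every $b\in A$ the set $\mathcal Nb$ has nonempty interior, so it meets $U$. Thus the Zariski open sets $A\cap h^{-1}U$ with $h\in\mathcal N$ cover $A$. Finitely many of them suffice, say $U_i=A\cap h_i^{-1}U$.

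Let $E_i\to U_i$ be the pullback of $E$ by $h_i$. A section of $\coprod E_i$ over an open set $O$ gives a continuous $\epsilon$-solution on $O\cap K$, written in affine coordinates. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We adapt Schwarz's fiberwise join to a map whose fibers jump. Put $E=\coprod E_i$. Choose a locally finite triangulation of $A$ in which every $A\setminus U_i$ is a subcomplex. For a simplex $\sigma$, let $F(\sigma)$ be the set of sections of $E$ over the open star of $\sigma$. This star is contractible, and it lies in $U_i$ as soon as the interior of $\sigma$ does. So $F(\sigma)$ is identified with the fiber of $E$ over any interior point of $\sigma$, and it is finite and nonempty. The join
$$Z(\sigma):=F(\sigma)^{*(N+1)}$$
is an $(N-1)$-connected finite complex, and in particular is simply connected. If $\sigma$ is a face of $\sigma'$, restriction of sections gives a map $Z(\sigma)\to Z(\sigma')$.

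The groups $\pi_j(Z(\sigma))$ and these maps define a sheaf $\Pi_j$ on $A$ which is constant on open simplices. Its stalk at $b$ is $\pi_j(E_b^{*(N+1)})$, which is finitely generated by Serre's theorem. Partition $A$ according to the set $\{i: b\in U_i\}$. The pieces are locally closed subvarieties over which $E$ is a covering, so $\Pi_j$ is locally constant on them. Hence $\Pi_j$ is constructible, and
\begin{equation}\label{vanishing}
H^{j+1}(A;\Pi_j)=0\qquad\text{for all } j.
\end{equation}
Indeed $\Pi_j=0$ for $j<N$, and Theorem \ref{artin} applies for $j\ge N$.

The simplices of the barycentric subdivision are the chains $c=(\sigma_0<\dots<\sigma_j)$. We construct maps $f_c:|c|\to Z(\sigma_j)$ such that, for each face $c'$ of $c$, the restriction of $f_c$ to $|c'|$ is $f_{c'}$ followed by the natural map to $Z(\sigma_j)$. Suppose this has been done in dimensions at most $j$. The boundaries of the $(j+1)$-simplices define an obstruction cocycle of degree $j+1$ in the complex
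$$C^k=\prod_{\sigma_0<\dots<\sigma_k}\pi_j(Z(\sigma_k)).$$
As in ordinary obstruction theory, we can change this cocycle by any coboundary by changing the maps on the interiors of the $j$-simplices. The complex $C^*$ computes $H^*(A;\Pi_j)$, because $\Pi_j$ has no higher cohomology on open stars \cite[Proposition 8.1.4]{KS}. By \eqref{vanishing} the construction continues to dimension $j+1$. It ends in dimension $2N$.

Let $b$ be an interior point of $|c|$. Then $b$ is interior to $\sigma_j$, so we can write $f_c(b)=\sum_{k=0}^N t_k(b)\,e_k(b)$ in join coordinates, with $e_k(b)\in E_b$. The functions $t_k$ are continuous on $A$, so the sets $O_k=\{t_k>0\}$ form an open cover. Let $b\in O_k$, and let $e$ be the local section of $E$ through $e_k(b)$. On each of the finitely many closed simplices $|c'|$ containing $b$, the $k$-th label of $f_{c'}$ is constant near $b$, and at $b$ it is the restriction of $e$. Hence $e_k=e$ near $b$. So $e_k$ is a continuous section over $O_k$.
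\end{proof}

\section{Lower bounds for Schwarz genus}

\subsection{Test families}
A \emph{test family} consists of a compact connected polyhedron $M$, a continuous map from $M$ to the inputs, and a finite covering $\Sigma\subset M\times Y$ of $M$ whose points are simple solutions. The remaining solutions may be multiple. We say that $\Sigma$ \emph{controls} a Galois cover $M'\to M$ if every loop with trivial monodromy on $\Sigma$ lifts to a loop in $M'$.

We will often use the following consequence of the implicit function theorem and the compactness of $M$. A finite covering formed by simple solutions of holomorphic equations persists, up to isomorphism, under small perturbations of the equations.

\begin{lem}\label{test}
If $\Sigma$ controls a cover which is essential in degree $r$, then $g(\Pb)\ge r+1$.
\end{lem}
\begin{proof}
Choose $\epsilon$ so that every solution in $\Sigma$ is at distance more than $2\epsilon$ from all other solutions for the same input. Suppose an open set $O\subset M$ carries a continuous $\epsilon$-solution. Each point of $\Sigma|_O$ is within $\epsilon$ of exactly one entry of the list. The position of that entry is a locally constant function on $\Sigma|_O$ which is injective on fibers. So the cover formed by the orderings of the fibers of $\Sigma$ has a section over $O$. By hypothesis this cover maps to $M'$. Thus $g(\Pb)\ge g(M'/M)$, and Theorem \ref{homo genus} applies.
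\end{proof}

Suppose now that $s_b$ is an affine function of the coefficient vector $b$. Let $b_0$ be any coefficient vector, not necessarily an input. Let $y$ be a \emph{double zero} of $s_{b_0}$, meaning an isolated zero of multiplicity two. The cokernel of the derivative of $s_{b_0}$ at $y$ is a line. Projecting $s_{b_0+v}(y)$ to this line gives a linear functional $\lambda_y(v)$.

\begin{lem}\label{double}
If the functionals $\lambda_y$ of the double zeros of $s_{b_0}$ span a space of dimension $r$, then $g(\Pb)\ge r+1$.
\end{lem}
\begin{proof}
Choose $y_1,\dots,y_r$ with independent functionals. Near $(b_0,y_j)$, eliminate all unknowns but one and apply the Weierstrass preparation theorem. The equations become $u^2=\delta_j(b)$, where $d\delta_j(b_0)$ is a nonzero multiple of $\lambda_{y_j}$. Extend $\delta_1,\dots,\delta_r$ to local coordinates $\delta_1,\dots,\delta_q$ centered at $b_0$.

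Let $\Delta$ be a nonzero polynomial vanishing at all vectors that are not inputs. Take rationally independent numbers $w_j>0$, and let $M$ be the torus $|\delta_j|=\eta^{w_j}$, $1\le j\le q$. For small $\eta$, one monomial of the Taylor series of $\Delta$ dominates the sum of the others on $M$, so $M$ consists of inputs. The solutions near $y_1,\dots,y_r$ control the cover obtained by extracting square roots of $\delta_1,\dots,\delta_r$. Apply Lemma \ref{test}.
\end{proof}

We also need a count. Among the monomials of degree at most $D$ in $n$ variables, the proportion divisible by the $k$-th power of a given variable is
\begin{equation}\label{proportion}
\binom{n+D-k}{n}\Big/\binom{n+D}{n}\le(1+n/D)^{-k}\qquad(0\le k\le D).
\end{equation}

\subsection{Polynomial systems}
We treat many unknowns and high degree by different constructions.

\begin{prop}\label{large n}
There is an absolute constant $C$ such that $g(\Sys(n,d))>(1-C\frac{\log n}{n})N$ for all $n,d\ge2$.
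\end{prop}
\begin{proof}
Suppose first that $d\ge4$. Put $s=\lfloor d/4\rfloor\ge d/7$ and $s'=d-2s\ge d/2$. Let $P$ be a monic polynomial of degree $d$ with $s$ double roots and $s'$ simple roots, and take $f_i=P(x_i)$. For each $i$, consider the grid of points $y$ whose $i$-th coordinate is a double root of $P$ and whose other coordinates are simple roots. These are double zeros, and $\lambda_y(v_1,\dots,v_n)=v_i(y)$. The monomials $x^\alpha$ with $\alpha_i<s$, and $\alpha_j<s'$ for all $j\ne i$, are independent as functions on the grid. By \eqref{proportion}, the proportion of monomials of degree less than $d$ which are not of this form is at most
$$(1+n/d)^{-s}+n(1+n/d)^{-s'}\le\frac{d}{sn}+\frac{d^2}{\binom{s'}{2}n}\le\frac{23}{n}.$$
So Lemma \ref{double} applies with $r\ge(1-23/n)N$.

Now let $d=2$ or $3$. We may assume that $n$ is large. Put $k=\lceil\log_2n\rceil$, and name the unknowns $z_1,\dots,z_k,x_1,\dots,x_{n-k}$. Let $P(x)=x^2(x-1)^{d-2}$. Choose distinct points $\zeta_1,\dots,\zeta_{n-k}$ of $\mu_d^k$, where $\mu_d$ is the group of $d$-th roots of unity. Choose affine functions $h_i(z)$ such that $h_i(\zeta_i)=0$ and $h_i$ takes no critical value of $P$ at the other points of $\mu_d^k$. Consider the system
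$$z_j^d-1=0\quad(1\le j\le k),\qquad P(x_i)-h_i(z)=0\quad(1\le i\le n-k).$$
Its zeros with $z=\zeta_i$ and $x_i=0$ are double. They form a grid with $d$ values for each of the other $n-k-1$ unknowns. On perturbations of the last $n-k$ equations, their functionals are the evaluations of the $i$-th perturbation. Monomials of degree less than $d$ in those $n-k-1$ unknowns are independent on the grid. So Lemma \ref{double} applies with
$$r\ge(n-k)\binom{n-k+d-2}{d-1}=(1-O(k/n))N.\qedhere$$
\end{proof}

\begin{prop}\label{large d}
For fixed $n\ge2$ we have $g(\Sys(n,d))\ge N-O(d^{n-1}\log d)$.
\end{prop}
\begin{proof}
We cut each equation into rows, which are polynomials in one variable, and arrange that solving the system solves almost all rows. The degeneration is of the type used in polyhedral homotopies \cite{HS}.

Name the unknowns $x,y_1,\dots,y_{n-1}$. Let $\mathcal U=\{u\in\Z_{\ge0}^{n-1}:\sum u_k\le d-1\}$ and $d_u=d-1-\sum u_k$. Choose disjoint open discs in $\C$, one for each pair $(i,u)$ with $1\le i\le n$ and $u\in\mathcal U$. Let $P_{i,u}$ range over a compact connected polyhedron of monic polynomials of degree $d_u$ with distinct roots in the corresponding disc, large enough that the class of Theorem \ref{fuks} is nonzero on it. Let $M$ be the product of these polyhedra. With $\theta_j=j/(2n)$, $\mathbf 1=(1,\dots,1)$ and $t>0$, put
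$$q_j=\sum_{v\in\mathcal U}t^{\|v-\theta_j\mathbf 1\|^2/2}P_{j,v}(x)\,y^v\qquad(1\le j\le n).$$
These polynomials have degree less than $d$. For $w\in\R^{n-1}$, the substitution $y_k=t^{-w_k}Y_k$ turns $q_j$ into a power of $t$ times
$$\sum_{v\in\mathcal U}t^{\|v-w-\theta_j\mathbf 1\|^2/2}P_{j,v}(x)\,Y^v .$$
As $t\to0$, the leading terms are those for which $v$ is nearest to $w+\theta_j\mathbf 1$.

Call $u$ \emph{interior} if $u+\{-1,0,1\}^{n-1}\subset\mathcal U$. Fix an interior $u$ and an index $i$. Choose a bijection $j\mapsto k(j)$ from the indices $j\ne i$ to $\{1,\dots,n-1\}$. Since the $\theta_j$ are distinct modulo $\Z$, we can choose $w$ so that
$$w_{k(j)}+\theta_j\in\Z+\tfrac12,\qquad |w_{k(j)}+\theta_i-u_{k(j)}|<\tfrac12\qquad(j\ne i).$$
The lattice point nearest to $w+\theta_i\mathbf 1$ is then $u$. For $j\ne i$ there are exactly two lattice points nearest to $w+\theta_j\mathbf 1$. They have the form $v_j$ and $v_j'=v_j+e_{k(j)}$, and both lie in $u+\{-1,0,1\}^{n-1}$. On $\C\times(\C^\times)^{n-1}$, the limit of the system $q_1=\dots=q_n=0$ is therefore
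$$P_{i,u}(x)=0,\qquad P_{j,v_j}(x)+P_{j,v'_j}(x)\,Y_{k(j)}=0\quad(j\ne i).$$
The discs are disjoint, so each root of $P_{i,u}$ gives one simple solution of this system.

These solutions persist for small $t$. Having fixed $t$, we see that they persist for the system $f_i=x_i^d+Rq_i$ when $R$ is large, where $(x_1,\dots,x_n)=(x,y)$. We obtain a test family over $M$ which controls the cover given by ordering the roots of every $P_{i,u}$ with $u$ interior. By Theorem \ref{fuks} and the K\"unneth formula, this cover is essential in degree
$$r=n\sum_{u\text{ interior}}\big(d_u-s(d_u)\big).$$
Now $n\sum_{u\in\mathcal U}(d_u+1)=N$. The set $\mathcal U$ has $O(d^{n-1})$ elements, of which $O(d^{n-2})$ are not interior. Hence $r=N-O(d^{n-1}\log d)$, and Lemma \ref{test} applies.
\end{proof}

\subsection{Bitangents}

\begin{prop}\label{bitangents}
For $d\ge4$ we have $g(\Bit(d))\ge N-7$. If $4$ divides $d$, then $g(\Bit(d))\ge N+1$.
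\end{prop}

We smooth a union of $d$ lines. The bitangents near the lines joining two nodes detect both the $\binom d2$ smoothing parameters and the $2d-8$ moduli of the lines. The last eight dimensions come from a unitary orbit, an idea taken from \cite{CW,CG}.

\begin{proof}
\emph{Step 1: a torus of line arrangements.} Use the coordinates $x_\gamma$ on $\C^3$ from Proposition \ref{orbit}. For $a\ge0$ and $\gamma\in\Gamma$ put
$$\ell_{a,\gamma}=x_\gamma+\alpha_{a,\gamma}\,x_{\gamma\sigma}+\beta_{a,\gamma}\,x_{\gamma\sigma'},$$
where $\alpha_{0,\gamma}=\beta_{0,\gamma}=0$, while $|\alpha_{a,\gamma}|=10^a\eta$ and $|\beta_{a,\gamma}|=100^a\eta$ for $a\ge1$. Let $I$ be a set of $d$ indices $(a,\gamma)$ containing the four with $a=0$. If $4\mid d$, take $I=\{0,\dots,d/4-1\}\times\Gamma$.

For small $\eta>0$, any three of the forms $\ell_i$ with $i\in I$ are independent. Indeed, for fixed $\gamma$ and $a<b$, the differences $\Delta\alpha=\alpha_{b,\gamma}-\alpha_{a,\gamma}$ and $\Delta\beta=\beta_{b,\gamma}-\beta_{a,\gamma}$ satisfy
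$$|\Delta\alpha|\ge9\eta,\qquad 0.9\cdot10^b\le|\Delta\beta/\Delta\alpha|\le1.2\cdot10^b .$$
So no three of the points $(\alpha_{a,\gamma},\beta_{a,\gamma})$ are collinear, which settles the case of three forms with the same $\gamma$. If exactly two forms share $\gamma$, the determinant in the basis $x_\gamma,x_{\gamma\sigma},x_{\gamma\sigma'}$ is $\pm\Delta\alpha$, $\pm\Delta\beta$ or $\pm(\Delta\alpha-\Delta\beta)$, up to $O(\eta^2)$, so it is nonzero. Three forms with distinct $\gamma$ are close to a basis.

For each two-element subset $e\subset I$ introduce a parameter $\kappa_e$ with $|\kappa_e|=1$. The $\kappa_e$, together with the $\alpha_{a,\gamma}$ and $\beta_{a,\gamma}$ for $a\ge1$, are the coordinates of a torus $T$ of dimension
$$r=\binom d2+2(d-4)=N-8 .$$

\emph{Step 2: the curves.} For $e=\{i,j\}$, the cross product $\nu_e=\ell_i\times\ell_j\in\C^3$ represents the node $\ell_i=\ell_j=0$. Let $Q_e(x)=\langle x,\nu_e\rangle^2$, using the Hermitian product. This quadratic form does not depend on the sign of $\nu_e$, and $Q_e(\nu_e)>0$. With $L=\prod_{i\in I}\ell_i$, define
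\begin{equation}\label{curve}
F_z=L-t^2\sum_{e=\{i,j\}}\kappa_e\,Q_e\,\frac{L}{\ell_i\ell_j}\qquad(z\in T).
\end{equation}
In an affine chart through $\nu_e$, dividing by the unit $L/(\ell_i\ell_j)$ gives the local equation
\begin{equation}\label{local}
\ell_i\ell_j-t^2(\kappa_eQ_e+R_e)=0,
\end{equation}
where $R_e$ is holomorphic and $R_e(\nu_e)=0$. The left side has a single critical point near $\nu_e$, with critical value $-t^2\kappa_eQ_e(\nu_e)+O(t^4)$. Away from the nodes $L$ is smooth. So all the curves $F_z$ are smooth when $t>0$ is small.

\emph{Step 3: the bitangents.} Let $e=\{i,j\}$ and $e'$ be disjoint. Complete $\nu_e,\nu_{e'}$ to a basis by a vector $w$. Consider the line spanned by $\nu_e+tcw$ and $\nu_{e'}+tc'w$, and on it the point $\nu_e+tcw+tu(\nu_{e'}+tc'w)$. Substitute this point in \eqref{local}, divide by $t^2$, and let $t\to0$. The result is
$$\phi(c,u)=\ell_i(cw+u\nu_{e'})\,\ell_j(cw+u\nu_{e'})-\kappa_eQ_e(\nu_e).$$
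The conic $\phi=0$ is a hyperbola in the tangent plane of $\CP^2$ at the node. The limiting condition for tangency is $\phi=\partial\phi/\partial u=0$. Since $\ell_i(\nu_{e'})\ell_j(\nu_{e'})\neq0$, it has two simple solutions. They are the points of the hyperbola whose tangent is parallel to the direction of $\nu_{e'}$. Call this two-element set $S(e,e')$. The values of $\ell_i$ on it are the two square roots of $-Q_e(\nu_e)\rho(i,j;e')$, where
$$\rho(i,j;e')=\kappa_e\,\ell_i(\nu_{e'})/\ell_j(\nu_{e'}).$$
The same computation at $\nu_{e'}$ involves only $c'$ and a second contact parameter. For small $t$ we therefore get a covering $\Sigma$ of $T$ by simple bitangents, with fiber
$$\coprod_{\{e,e'\}}S(e,e')\times S(e',e).$$
Different terms give different solutions, because their points of contact lie near different pairs of nodes.

\emph{Step 4: the monodromy.} Take a loop in $T$ with trivial monodromy on $\Sigma$. Every $\rho(i,j;e')$ has even winding number along it. Let $i=(a,\gamma)$ with $a\ge1$, and let $j=(0,\gamma\sigma\sigma')$, so that $\ell_j=-x_\gamma-x_{\gamma\sigma}-x_{\gamma\sigma'}$. Let $\nu_{e'}$ run through the three points where two of $x_\gamma,x_{\gamma\sigma},x_{\gamma\sigma'}$ vanish. Then $\rho(i,j;e')$ takes the values
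$$-\kappa_e,\qquad-\kappa_e\alpha_{a,\gamma},\qquad-\kappa_e\beta_{a,\gamma}.$$
So all $\alpha_{a,\gamma}$ and $\beta_{a,\gamma}$ have even winding number. The same then holds for every nonvanishing continuous function of these coordinates, such as any ratio $\ell_i(\nu_{e'})/\ell_j(\nu_{e'})$. Hence it holds for every $\kappa_e$. Thus $\Sigma$ controls the cover $T'\to T$ obtained by extracting square roots of all $r$ coordinates. Lemma \ref{test} gives the first assertion.

\emph{Step 5: the last eight dimensions.} Let $4\mid d$. Then $\Gamma$ acts on $I$, and it acts on $T$ and $T'$ by permuting the coordinates. Formula \eqref{curve} is equivariant under $\SU$, so $\gamma\cdot F_z=F_{\gamma z}$ as polynomials. Hence $(h,z)\mapsto h\cdot F_z$ defines a family of inputs over the closed $N$-manifold
$$M=\SU\times_\Gamma T,$$
and $\Sigma$ extends to a test family over $M$.

We claim that $\Sigma$ controls the Galois cover $\SU\times T'\to M$, whose group is $G=(\Z/2)^r\rtimes\Gamma$. Suppose a loop in $M$ has image $\gamma\ne1$ in $\pi_1(\SU/\Gamma)=\Gamma$. Pick $\gamma'\notin\{1,\gamma\}$. The loop exchanges the nodes $e=\{(0,1),(0,\gamma')\}$ and $e'=\{(0,\gamma),(0,\gamma\gamma')\}$. Its monodromy on $S(e,e')\times S(e',e)$ therefore has the form $(p,p')\mapsto(\psi(p'),\psi'(p))$, which is not the identity. The remaining loops come from $T$, since $\SU$ is simply connected, and Step 4 applies to them. This proves the claim.

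The group $G$ acts on $\R^r$ by signed permutation matrices. Let $w_r\in H^r(BG;\F_2)$ be the top Stiefel--Whitney class of this representation. Its restriction to a fiber $T$ of $M\to\SU/\Gamma$ is the nonzero top class. By Proposition \ref{orbit}, some $\omega\in H^8(B\Gamma;\F_2)$ pulls back to the top class of $\SU/\Gamma$, and hence to the Poincar\'e dual of the fiber in $M$. So $w_r\,\omega\in H^N(BG;\F_2)$ is nonzero on $M$. Lemma \ref{test} gives the second assertion.
\end{proof}

\subsection{Flex points}

\begin{prop}\label{flexes}
For $d\ge4$ we have $g(\Fl(d))\ge\binom d2=N-2d$.
\end{prop}
\begin{proof}
Fix affine functions $\ell_1,\dots,\ell_d$ on $\C^2$ defining lines of which no two are parallel and no three are concurrent. Consider the curves
$$\ell_1\cdots\ell_d\Big(1-t\sum_{i<j}\frac{\kappa_{ij}}{\ell_i\ell_j}\Big)=0,$$
where $\kappa_{ij}=\kappa_{ji}$ and
$$\kappa_{12}=1,\qquad|\kappa_{1j}|=\eta\quad(j\ge3),\qquad|\kappa_{ij}|=\eta^2\quad(i,j\ge2).$$
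The parameters form a torus of dimension $\binom d2-1$. As in Step 2 above, the projective curves are smooth when $t$ is small compared with $\eta$.

Near the $i$-th line and away from the nodes, use affine coordinates $(x,\ell_i)$. The curve is a graph
$$\ell_i=tR_i(x)+O(t^2),\qquad R_i(x)=\sum_{j\ne i}\frac{c_{ij}\kappa_{ij}}{x-x_{ij}},$$
where the $x_{ij}$ are the positions of the nodes and the $c_{ij}$ are nonzero constants. Simple zeros of $R_i''$ thus give simple flexes for small $t$.

Let $(i,h)=(1,2)$, or let $i\ge3$ and $h=1$. Then $|\kappa_{ij}/\kappa_{ih}|=\eta$ for all $j\ne i,h$. For such $j$, put $x=x_{ij}+\eta^{1/3}\xi$. As $\eta\to0$, the equation $R_i''=0$ becomes
$$c_{ij}\,\frac{\kappa_{ij}}{\eta\,\kappa_{ih}}\,\xi^{-3}+c_{ih}(x_{ij}-x_{ih})^{-3}=0 .$$
Taking first $\eta$ and then $t$ small, we get a test family which controls the cube roots of all these ratios $\kappa_{ij}/\kappa_{ih}$. They include $\kappa_{1j}$ for $j\ge3$ and $\kappa_{ij}/\kappa_{1i}$ for $2\le j<i$, which form a coordinate system on the torus. Apply Lemma \ref{test}.
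\end{proof}

\subsection{Lines on hypersurfaces}

\begin{prop}\label{lines}
Let $d=2n-3$ and $m=\lfloor\sqrt d/2\rfloor$. If $m\ge2$, then $g(\Li(n))>(1-n(2/3)^m)(N+1)$.
\end{prop}
\begin{proof}
We construct a symmetric hypersurface with many double lines. Use affine coordinates $(t,x_2,\dots,x_n)$. Put $D=2m(m-1)$ and
$$(e_2,\dots,e_{n-1},e_n)=(0,2,4,\dots,2n-6,\,2n-5).$$
Let $I=\{i:e_i<D+m-1\}$, and let $J$ be its complement in $\{2,\dots,n\}$. Then $2\in I$ and $n\in J$. For $1\le k\le m$, let $\Lambda_k$ be the line on which $x_i=k$ for $i\in I$ and $x_i=kt$ for $i\in J$. Put
$$z_{k,i}=\begin{cases}x_i^m-k^m&i\in I,\\ x_i^m-k^mt^m&i\in J,\end{cases}\qquad G_k=\prod_{l\ne k}z_{l,2}^2,\qquad H_k=\prod_{l\ne k}z_{l,n}^2,$$
and, for a constant $c$,
$$F=\sum_{k=1}^m(t-k)\Big(G_k\sum_{i\in I}t^{e_i}z_{k,i}+H_k\sum_{i\in J}t^{e_i-D-m+1}z_{k,i}\Big)+c\prod_{k=1}^m z_{k,n}^2 .$$
The three kinds of terms have degrees at most $2(D+m)-1$, $e_n+2$ and $2m^2$ respectively. All are at most $d$, so we regard $F$ as a form of degree $d$. It vanishes on every $\Lambda_k$.

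The lines near $\Lambda_k$ are obtained by adding to each $x_i$ a polynomial $u_i(t)$ of degree at most $1$. Restrict $F$ to such a line. The summands with index different from $k$, and the final product, vanish to second order in $u$. On $\Lambda_k$, the function $G_k$ is a nonzero constant and $H_k$ is a nonzero multiple of $t^D$. So the part of $F$ linear in $u$ is
$$(t-k)\sum_{i=2}^n c_i\,t^{e_i}u_i(t),\qquad c_i\ne0 .$$
The image of this linear map consists of all polynomials of degree at most $d$ vanishing at $t=k$. Its kernel is spanned by one vector, which has $u_n=1$. Along this vector, the quadratic part of $F$ evaluated at $t=k$ is a nonconstant affine function of $c$. For general $c$, each $\Lambda_k$ is therefore a double zero, and its functional is evaluation at the point $p_k\in\Lambda_k$ with $t=k$.

The group $\mu_m^{n-1}$ scales $x_2,\dots,x_n$ and preserves $F$. So evaluation at any point in the orbits of $p_1,\dots,p_m$ is the functional of a double zero. The monomials $t^jx^\alpha$ with all exponents less than $m$ are independent on the union of these orbits. Indeed, different $\alpha$ belong to different characters, the coordinates of each $p_k$ are nonzero, and $t$ takes $m$ distinct values. By \eqref{proportion} and $d<2n$, such monomials make up a proportion at least $1-n(2/3)^m$ of the $N+1$ monomials of degree at most $d$. Apply Lemma \ref{double}.
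\end{proof}

\section{Topological complexity of algorithms}\label{tree}

We now pass from genus to algorithms. One inequality below is Smale's argument \cite{Smale}. The other uses polynomial approximation, as in Vassiliev's work on one variable \cite{Vassiliev}.

\begin{prop}\label{principle}
For every enumerative problem, $\tau(\Pb)=g(\Pb)-1$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{principle} $\Rightarrow$ Theorems \ref{systems} and \ref{enumerative}]
For $\Sys(n,d)$, translating the unknowns by $(c_1,\dots,c_n)$ adds $dc_i$ to the coefficient of $x_i^{d-1}$ in $f_i$. So we can reduce, without branching, to the affine space of dimension $N-n$ on which these $n$ coefficients vanish. Theorem \ref{upper bound} gives $\tau\le N-n$. Now let $\delta>0$. By Proposition \ref{large n} there is an $n_0$ such that $\tau\ge(1-\delta)N$ for all $n>n_0$ and all $d\ge2$. For each $n\le n_0$ the number $N$ grows like $d^n$, so Proposition \ref{large d} gives the same inequality for large $d$. This proves Theorem \ref{systems}.

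The smooth hypersurfaces of a given degree form the complement of the discriminant hypersurface in $\CP^N$, which is affine. So Theorem \ref{upper bound} gives the upper bounds in Theorem \ref{enumerative}. The lower bounds are Propositions \ref{flexes}, \ref{bitangents} and \ref{lines}, where in the last one $n(2/3)^m\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{principle}]
Fix a compact set $K$ of inputs and $\epsilon>0$. Being an $\epsilon$-solution is an open condition on the pair consisting of an input and a list.

An algorithm with $k$ branching nodes has $k+1$ leaves. The path to each leaf computes a list of rational functions. The subset of $K$ on which these are defined and form an $\epsilon$-solution is open, and it contains every input that reaches the leaf. These $k+1$ sets cover $K$, so $g(\Pb)\le\tau(\Pb)+1$.

Conversely, let $O_0,\dots,O_k$ be an open cover of $K$ with continuous $\epsilon$-solutions. Choose a subordinate partition of unity $\rho_0,\dots,\rho_k$, and put $\delta=1/(4k+4)$. By the Stone--Weierstrass theorem there are real polynomials $h_i$ with $|h_i-\rho_i|<\delta$ on $K$. By the same theorem there is a polynomial $\epsilon$-solution $\phi_i$ on the compact set $\{\rho_i\ge\delta\}\subset O_i$. The algorithm tests $h_i\ge2\delta$ for $i=0,\dots,k-1$ in turn, and returns $\phi_i$ at the first success. In that case $\rho_i\ge\delta$. If every test fails, then $\rho_k\ge1-3k\delta\ge\delta$, and it returns $\phi_k$. This algorithm has $k$ branching nodes.
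\end{proof}

\section{What is left to determine the exact values?}

Our bounds meet exactly only for bitangents in degrees divisible by $4$. In the other degrees the gap is at most $8=\dim\SU$. Step 5 of the proof of Proposition \ref{bitangents} cannot be repeated for odd $d$. A form of odd degree whose zero set is $\Gamma$-invariant is divisible by one of the three coordinates that diagonalize $\Gamma$, so no smooth curve of odd degree $d\ge5$ has this symmetry.

For flexes the gap is $2d+1$, and most of it is due to the moduli of the $d$ lines, which the proof of Proposition \ref{flexes} keeps fixed. We do not know whether $N-\tau(\Fl(d))$ is bounded. Nor do we know for which $n,d\ge2$ the bound $\tau(\Sys(n,d))\le N-n$ is attained.

Finally, one can ask for a single solution, as Chen and Wan do for cubics. Theorem \ref{upper bound} bounds that problem as well. Our lower bounds use the whole list of solutions and do not apply to it.

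\end{document}
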